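\documentstyle[aps,prl,twocolumn]{revtex}
\begin{document}

\title{When Heating Can Create a Breached Pairing Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small We study whether heating can turn a normal gas with mismatched
Fermi surfaces into a superfluid, in weak-coupling mean-field theory
with no ansatz for the pair field. For one pair of spherical Fermi
surfaces it cannot, whatever the mass ratio, mismatch or pairing
symmetry. Raising the temperature is exactly equivalent to giving the
pairs a random momentum, so the condensation energy is largest at
$T=0$. For two bands it can. We construct a model whose ground state is
normal and which passes continuously, on heating, into a uniform
breached pairing state. Both states are proved to be global minima
among all pair fields.
\end{abstract}

Pairing across mismatched Fermi surfaces occurs in superconductors with
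an exchange field, in polarized atomic gases, and in nuclear and quark
matter \cite{review}. The condensate can be modulated, as in the LOFF
state \cite{loff}. It can also stay uniform and leave a shell of
particles unpaired, as in the Sarma or breached pairing (BP) state
\cite{sarma}.

The uniform state responds to temperature in an unusual way. Liao and
Zhuang \cite{lz} found that at fixed density ratio its region in the
$T$--$\mu$ plane is shaped like a calabash and is widest at $T>0$, so
that heating can create the superfluid. Related behavior appears in
nuclear matter \cite{sl} and in the BCS--BEC crossover \cite{chien}. At
low temperature, however, the weakly coupled BP state is unstable
towards currents and phase separation \cite{unstable}. In numerical
studies the lower critical temperature disappears once a single plane
wave is admitted \cite{hjz,stein}. These studies compare chosen trial
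states, while the best LOFF states known are crystals of several waves
\cite{crystal}. The rigorous work on imbalanced pairing that we know of
assumes translation invariance \cite{fhs,lr}.

A second band can stabilize the Sarma state \cite{twoband}, and
enhancement of pairing by temperature has been proposed for two bands
in an exchange field \cite{enhance}. A different reentrant transition,
caused by exciting carriers across a band gap, is found in
\cite{valence}. To our knowledge none of these phase diagrams has been
established against general inhomogeneous states.

Can the calabash be an equilibrium phase diagram when every pair field
is allowed to compete? In this letter we answer the question at weak
coupling. We exclude it for a single Fermi speed, by an identity that
holds for each pair field separately. We then extend the exclusion to
any Fermi surface for plane waves with an isotropic gap. Finally we
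prove that the calabash is exact in a two-band model.

We consider species $a$ and $b$ in $d$ dimensions, with a short-range
attraction and no impurities. The temperature, gap and mismatch are
small compared with the Fermi energy, so mean-field theory takes its
quasiclassical form \cite{eilenberger}. A point $\sigma$ of the mean
Fermi surface carries a density of states $N(d\sigma)$, a velocity
${\bf v}_\sigma$, a mismatch $h_\sigma$ and a pair field
$\Delta_\sigma({\bf x})$. The pair field is any bounded measurable
function vanishing outside a cube $V$. Along a trajectory
${\bf x}+{\bf v}_\sigma t$, the Bogoliubov equations at energy
$z-h_\sigma$ are
\begin{equation}\label{andreev}
\dot u=\phi\,w ,\qquad \dot w=2izw+\phi^*u ,
\end{equation}
with $\phi(t)=\Delta_\sigma^*({\bf x}+{\bf v}_\sigma t)$.

A mass difference does not change this form. For spherical surfaces
with Fermi speeds $v_{a,b}$, rescale the two components by
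$\sqrt{v_{a,b}}$ and remove a common exponential. The result is
(\ref{andreev}) with $v=2v_av_b/(v_a+v_b)$ and $h=v(p_F^a-p_F^b)/2$,
and with $\Delta$ multiplied by the constant $v/\sqrt{v_av_b}$.

Let $(u,w)=(1,0)$ before the trajectory enters $V$, and let $D(z)$ be
the final value of $u$. This is the ratio of the fermion determinants
with and without pairing \cite{kksl}. Iteration gives
\begin{equation}\label{series}
D=\sum_{n\ge0}\ \int\limits_{t_1<\dots<t_{2n}}\prod_{j=1}^n
\phi(t_{2j})\phi^*(t_{2j-1})\,e^{2iz(t_{2j}-t_{2j-1})} .
\end{equation}
If the time spent in $V$ is $L$, then $D-1$ is an integral of
$e^{2iz\tau}$ over $0\le\tau\le L$ with total weight at most
$\cosh\|\phi\|_1-1$. So in the closed upper half plane $D$ is bounded
and tends to $1$ at infinity. There also $|D|\ge1$, because
$|u|^2-|w|^2$ has derivative $4\,{\rm Im}z\,|w|^2$. Hence $\ln|D|$ is
the Poisson integral of its nonnegative boundary values. Comparing this
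with $D(i\eta)=1+\|\phi\|_2^2/2\eta+o(1/\eta)$ gives the standard trace
formula $\int\ln|D(E)|dE=\pi\|\phi\|_2^2/2$ \cite{ft}.

We sum over parallel trajectories with
$d\ell=|{\bf v}_\sigma|d^{d-1}x_\perp$ and define
\begin{equation}\label{nu}
\nu_\sigma(dE)=\frac2\pi\,dE\int d\ell\,\ln|D(E)| .
\end{equation}
This is a positive measure with bounded density and total mass
$\|\Delta_\sigma\|^2=\int|\Delta_\sigma|^2d^dx$. It satisfies
\begin{equation}\label{poisson}
\int d\ell\,\ln|D(E_0+i\eta)|
=\frac12\int\frac{\eta\,\nu_\sigma(dE)}{(E-E_0)^2+\eta^2} .
\end{equation}
Two symmetries follow from (\ref{series}). The boost
$\Delta\to e^{i{\bf q}\cdot{\bf x}}\Delta$ translates $\nu_\sigma$ by
${\bf q}\cdot{\bf v}_\sigma/2$. Reversing the velocity reflects it,
$E\to-E$.

The grand potential, measured from the normal state, is the interaction
term minus
\[
4\pi T\int N(d\sigma)\sum_{0<\omega_n<\omega_c}\int d\ell\,
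\ln|D(h_\sigma+i\omega_n)| ,
\]
where $\omega_n=(2n+1)\pi T$. We insert (\ref{poisson}), absorb
$\ln\omega_c$ in the interaction, and let $\omega_c\to\infty$. This
gives
\begin{equation}\label{omega}
\Omega_T[\Delta]=U[\Delta]+\int N(d\sigma)\int\nu_\sigma(dE)\,
k_T(E-h_\sigma) ,
\end{equation}
with
\begin{eqnarray}\label{kernel}
k_T(E)&=&\ln2\pi T+{\rm Re}\,\psi\Big(\frac12+\frac{iE}{2\pi T}\Big)
\nonumber\\
&=&\langle\ln|E+Y_T|\rangle .
\end{eqnarray}
Here $\psi$ is the digamma function, $Y_T$ is a random variable whose
density is minus the derivative of the Fermi function, and $Y_0=0$. The
quadratic form $U$ is local in ${\bf x}$, independent of $T$, and
invariant under boosts. For contact attraction it is
$N\ln(2/\Delta_0)\|\Delta\|^2$, where $N$ is the total of $N(d\sigma)$
and $\Delta_0$ is the BCS gap.

All results below are theorems about (\ref{omega}). The negative part
of $k_T$ is integrable, so $\Omega_T$ is well defined in
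$(-\infty,\infty]$ and the averages used below may be interchanged.

For a constant gap $\Delta=r$ in $V$ one finds
$D=e^{izL}[\cosh\zeta L-(iz/\zeta)\sinh\zeta L]$ with
$\zeta=\sqrt{r^2-z^2}$, ${\rm Re}\,\zeta>0$. At $z=h+i\omega_n$ this
gives $\ln|D|=L({\rm Re}\,\zeta-\omega_n)+O(\omega_n^{-2})$, uniformly
in $L$. The remainder is a surface term. The leading term is the
Poisson integral of $L(r^2-E^2)_+^{1/2}$. The usual potential of the
uniform state is therefore (\ref{omega}) with the semicircle
\begin{equation}\label{semi}
\nu(dE)/|V|=(2/\pi)\,(r^2-E^2)_+^{1/2}\,dE .
\end{equation}

We now compare two temperatures $0\le T<T'$. Writing a thermal response
as an average of the zero-temperature one is an old device
\cite{maldague}. We need a finer property, built on the known
representations of the logistic law of $Y_T$ \cite{logistic}. Its
characteristic function is
\[
\langle e^{iY_Tt}\rangle=\frac{\pi Tt}{\sinh\pi Tt}
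=\prod_{n\ge1}\frac1{1+T^2t^2/n^2} .
\]
With $\theta=T^2/T'^2$, the ratio at the two temperatures is
\[
\frac{\langle e^{iY_{T'}t}\rangle}{\langle e^{iY_Tt}\rangle}
=\prod_{n\ge1}\Big[\theta+\frac{1-\theta}{1+T'^2t^2/n^2}\Big]
=\langle e^{-\Theta t^2}\rangle .
\]
Here $\Theta=T'^2\sum_n\tau_n/n^2$. The $\tau_n$ are independent, each
equal to zero with probability $\theta$ and otherwise exponential with
mean one. Thus $Y_{T'}$ has the law of $Y_T+\sqrt{2\Theta}\,G_1$, with
$G_1$ an independent standard Gaussian, and
\begin{equation}\label{heat}
k_{T'}(E)=\langle k_T(E+\sqrt{2\Theta}\,G_1)\rangle .
\end{equation}
The added noise is a mixture of Gaussians. It is therefore one
component of an isotropic random vector in any dimension, and we use
this twice.

{\it Single Fermi Speed ---} Suppose that a matrix $M\ge0$ satisfies
${\bf v}_\sigma\cdot M{\bf v}_\sigma=1$ for all $\sigma$. This covers
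one pair of spherical surfaces with any mass ratio, a parabolic band
with an anisotropic mass, and any set of sheets with equal speed. The
mismatch $h_\sigma$ and the pairing symmetry are arbitrary.

{\bf Theorem 1.} {\it For $0\le T<T'$ there is a random vector
${\bf q}$, independent of the pair field, such that for every $\Delta$
\begin{equation}\label{boost}
\Omega_{T'}[\Delta]=
\langle\,\Omega_T[e^{i{\bf q}\cdot{\bf x}}\Delta]\,\rangle .
\end{equation}
Consequently $W(T)=\inf_\Delta\Omega_T[\Delta]$ is nondecreasing in
$T$.}

To prove this, take ${\bf q}=2\sqrt{2\Theta}\,M^{1/2}{\bf G}$, with
${\bf G}$ a standard Gaussian vector. For every $\sigma$ the shift
${\bf q}\cdot{\bf v}_\sigma/2$ then has the law of
$\sqrt{2\Theta}\,G_1$. The boost leaves $U$ unchanged and replaces
$k_T(E-h_\sigma)$ in (\ref{omega}) by
$k_T(E-h_\sigma+{\bf q}\cdot{\bf v}_\sigma/2)$. Averaging with
(\ref{heat}) gives (\ref{boost}). Each boosted field is again
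admissible, so the right side is at least $W(T)$. This proves the
theorem.

If any paired state lies below the normal state at $T'$, then one of
its boosts does so at each lower temperature. There is no lower
critical temperature, whatever the order of the transition or the
structure of the crystal. Since $W$ is monotone, the equilibrium
entropy never exceeds that of the normal state. These conclusions hold
in each volume, and so also in the thermodynamic limit.

A static vector potential or a position-dependent mismatch multiplies
$\phi$ by a phase that does not depend on $T$. The proof is then
unchanged, so the theorem also covers vortex states in the
quasiclassical regime.

The densities may be fixed instead of the chemical potentials. At weak
coupling the normal potential is a quadratic function of the chemical
potentials plus a term in $T^2$ that does not depend on them. The
values $\mu_i^0$ that give the prescribed densities in the normal state
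are thus independent of $T$. The Legendre transform, which includes
phase separation, gives
\begin{equation}\label{canon}
F-F_N=\sup_\mu\Big[W(\mu,T)-\frac{|V|}2\sum_iN_i(\mu_i-\mu_i^0)^2\Big] ,
\end{equation}
where $N_i$ is the density of states of species $i$. Fixing only
$n_b/n_a$, as in \cite{lz}, restricts the supremum to a line. In both
cases $F-F_N$ is nondecreasing in $T$. The most favorable temperature
for superfluidity is zero.

{\it Arbitrary Fermi Surface ---} We now allow any velocities and
mismatches, but take contact attraction with a pair field independent
of $\sigma$. Let $r^2A_T(r,{\bf q})$ be the potential per volume of the
plane wave $re^{i{\bf q}\cdot{\bf x}}$. Then $A_T(0,{\bf q})$ is the
inverse pair susceptibility.

{\bf Theorem 2.} {\it If $A_T(r,{\bf q})\ge0$ for all $r>0$, then
$A_{T'}(r,{\bf q})>0$ for all $r\ge0$ and all $T'>T$.}

Let $\xi$ be uniform on the unit sphere of four-dimensional space. Its
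component $\xi_1$ has density $(2/\pi)\sqrt{1-\xi_1^2}$, so
(\ref{semi}) gives
\begin{eqnarray*}
A_T(r,{\bf q})&=&N\ln(2/\Delta_0)\\
&&+\int N(d\sigma)\,
\langle k_T(r\xi_1+{\bf q}\cdot{\bf v}_\sigma/2-h_\sigma)\rangle .
\end{eqnarray*}
Take $G$ to be a standard Gaussian vector in four dimensions. The
vector $r\xi+\sqrt{2\Theta}\,G$ is isotropic, so its length $R$ is
independent of its direction, which is uniform. Equation (\ref{heat})
therefore yields
\begin{equation}\label{radial}
A_{T'}(r,{\bf q})=\langle A_T(R,{\bf q})\rangle .
\end{equation}
The right side is strictly positive, because $R$ is unbounded and $A_T$
grows like $\ln R$. This proves the theorem.

So with an isotropic gap, heating an equilibrium normal state never
makes it linearly unstable, and never produces a uniform or plane-wave
superfluid. The case ${\bf q}=0$ explains the fate of the calabash at
weak coupling. Suppose that the linearized uniform gap equation holds
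at $T'$. Then at every lower temperature some uniform state of finite
gap already lies below the normal state.

{\it Two Bands ---} A continuous transition on heating must escape both
theorems, so we let both the speed and the gap vary. Take $d=3$ and two
spherical bands $j=1,2$. Each contains a pair of species $a_j,b_j$,
with mismatch $h_j$ and density of states $N_j$. The speeds are $v$ and
$\epsilon v$. The attraction is $-gP^\dagger P$ with
$P=b_1a_1+\epsilon\,b_2a_2$, so the pair fields are $\Delta$ and
$\epsilon\Delta$.

Rescaling $t$ in (\ref{andreev}) shows that $D_2(z)=D_1(z/\epsilon)$.
Both bands are therefore described by one measure $\nu$, the average of
(\ref{nu}) over directions in band 1. It is even and has mass
$\|\Delta\|^2$. Put $N=N_1+\epsilon^2N_2$ and $p=N_1/N$, and write
$k_T^h(E)=[k_T(E+h)+k_T(E-h)]/2$. Then
\begin{eqnarray}\label{two}
\Omega_T&=&N\int\nu(dE)\,K_T(E) ,\\
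K_T(E)&=&\ln\frac2{\Delta_0}+p\,k_T^{h_1}(E)
+(1-p)\,k_T^{h_2}(\epsilon E) ,\nonumber
\end{eqnarray}
where $\Delta_0$ fixes the coupling. The linearized uniform gap
equation is $\alpha(T)\equiv K_T(0)=0$.

From (\ref{kernel}) we have
\begin{equation}\label{kappa}
k_T(E)=\ln|E|+\kappa(T/|E|) .
\end{equation}
The function $\kappa$ is continuous, behaves as $-\pi^2x^2/6$ for small
$x$, and tends to infinity for large $x$. Its minimum is therefore
negative, and we call it $-\kappa_*$. For one band, the linearized
uniform equation has a lower critical temperature when
$\Delta_0/2<h<e^{\kappa_*}\Delta_0/2$. We realize this whole window.

{\bf Theorem 3.} {\it Let $\Delta_0/2<h_2<e^{\kappa_*}\Delta_0/2$. One
can choose $h_1,p,\epsilon>0$ so that $\alpha(T)$ is positive at low
and at high temperature, negative at some temperatures in between, and
the following hold.

(i) If $\alpha(T)\ge0$, in particular at $T=0$, then
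$\Omega_T[\Delta]\ge0$ for every pair field.

(ii) If $\alpha(T)<0$, the minimum of $\Omega_T/|V|$ is attained, as
$|V|\to\infty$, by a uniform gap $\Delta(T)>0$. This gap vanishes
continuously as $\alpha\to0$, and $\epsilon\Delta(T)<h_2$.}

The last inequality says that the quasiparticle energy of band 2 has
two zeros, so the superfluid is a BP state. The mechanism is that band
2 controls the dependence on temperature, while band 1 makes large or
rapidly varying pair fields costly. The proof needs two bounds on
$\nu$.

The first bound controls the logarithmic singularities of $K_T$ at
$T=0$. For $0<\eta\le|E_0|$ we claim that
\begin{equation}\label{holder}
\nu([E_0-\eta,E_0+\eta])\le C\,(\eta/|E_0|)^{1/2}\,\|\Delta\|^2 ,
\end{equation}
with $C=276$. Absorb $e^{2iE_0t}$ in $\phi$, so that $z=i\eta$ in
(\ref{andreev}). As in proofs of Lieb--Thirring inequalities, we split
the field by size. Write $\phi=\phi_<+\phi_>$ according to whether
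$|\phi|$ is at most or greater than
$\lambda=(\eta|E_0|)^{1/2}\ge\eta$. Define
\[
\gamma(t)=-\int_0^\infty e^{-2\eta\tau}\phi_<(t+\tau)\,d\tau ,\qquad
\beta=\frac{\gamma}{1+4|\gamma|^2} .
\]
Then $\dot\gamma=2\eta\gamma+\phi_<$ and $|\dot\gamma|\le2\lambda$.
Also $|\beta|\le\min(|\gamma|,1/4)$, and $\rho=\gamma-\beta$ satisfies
$|\rho|\le|\gamma|^2$ and
$|\dot\rho|\le12|\gamma|^2|\dot\gamma|\le24\lambda|\gamma|^2$.

Let $S=|u|^2+|w|^2$ and $Q=S-4\,{\rm Re}(\beta wu^*)$. These obey
$|wu^*|\le S/2\le Q$ and $|S/Q-1|\le4|\beta|$. From (\ref{andreev}),
\[
\dot Q=4\,{\rm Re}[(\phi_>+\dot\rho-2\eta\rho)wu^*]
-4S\,{\rm Re}(\beta\phi^*)-4\eta|w|^2 .
\]
After division by $Q$, the first term is at most
$4|\phi_>|+104\lambda|\gamma|^2$. The second is at most
$2|\phi_>|+20\lambda|\gamma|^2-4\,{\rm Re}(\gamma\phi_<^*)$, and
$4\,{\rm Re}(\gamma\phi_<^*)=2\,d|\gamma|^2/dt-8\eta|\gamma|^2$. Hence
\[
\frac d{dt}\big(\ln Q+2|\gamma|^2\big)\le6|\phi_>|+132\lambda|\gamma|^2 .
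\]
As $t$ runs over the real line, $Q$ goes from $1$ to $|D|^2$, and
$\gamma$ vanishes at both ends. So
\begin{equation}\label{lnD}
\ln|D(E_0+i\eta)|\le3\int|\phi_>|\,dt+66\lambda\int|\gamma|^2dt .
\end{equation}

We integrate this over $d\ell$ and average over directions. The first
integral gives at most $\|\Delta\|^2/\lambda$. By Plancherel's theorem,
the second gives at most $\|\Delta\|^2$ times the supremum over
${\bf q}$ of the angular average of
$[4\eta^2+(2E_0+{\bf v}\cdot{\bf q})^2]^{-1}$. For $v|{\bf q}|<|E_0|$
this is at most $1/(4\eta^2+E_0^2)$. Otherwise it is at most
$\pi/(4\eta v|{\bf q}|)$, since ${\bf v}\cdot{\bf q}$ is uniformly
distributed. Both are below $\lambda^{-2}$.

The averaged left side of (\ref{poisson}) is thus at most
$69\|\Delta\|^2/\lambda$. The right side is at least
$\nu([E_0-\eta,E_0+\eta])/4\eta$, which proves (\ref{holder}).
Integrating (\ref{holder}) with $d\eta/\eta$ gives, for $0<\delta\le1$,
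\begin{equation}\label{logint}
\int\nu(dE)\,\ln_+\frac{\delta|E_0|}{|E-E_0|}
\le2C\sqrt\delta\,\|\Delta\|^2 .
\end{equation}

The second bound identifies the uniform state. It is a Dirac analogue
of the lower bound on Schr\"odinger eigenvalue sums in
\cite{schmincke}. For $s>0$ let $\chi_s(E)=1$ if $E^2<s$, and
$\chi_s(E)=1-|E|/\sqrt{E^2-s}$ if $E^2>s$. Then
\begin{equation}\label{dual}
\int\nu(dE)\,\chi_s(E)\le s\,|V| .
\end{equation}
Indeed, $e^{2izL}D(z^*)^*/D(z)$ is bounded and analytic in the upper
half plane, with modulus one on the real axis. Its modulus is therefore
at most one, and its phase is nondecreasing along the axis. This means
$d\arg D/dE\le L$.

Next, $(z/\sqrt{z^2-s}-1)\ln D(z)$ is analytic in the upper half plane
and is $O(|z|^{-2})$, so its integral along the real axis vanishes.
Taking the real part and integrating by parts gives
\[
\int\chi_s\ln|D|\,dE=\int_{-\sqrt s}^{\sqrt s}\sqrt{s-E^2}\;d\arg D
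\le\frac{\pi sL}2 .
\]
Since $\int L\,d\ell=|V|$, this proves (\ref{dual}).

We now choose the parameters. Use units with $h_2=1$, so that
$c=\ln(2/\Delta_0)$ lies in $(0,\kappa_*)$. By (\ref{kappa}) there are
$T_0,e_0>0$ such that $k_T^1(E)\ge-c/4$ for $T\le T_0$ and
$|E|\le e_0$. Put $h_1=T_0/2$, and fix $\delta\le1$ with
$2C\sqrt\delta\le c/4$. Let $T_*$ be a point where $\kappa=-\kappa_*$.
Take $p$ so small that
\begin{eqnarray}\label{pchoice}
&&p\,(|\ln h_1|+\kappa_*+2C)\le c/4 ,\nonumber\\
&&\alpha(T_*)=c+p\,k_{T_*}(h_1)-(1-p)\kappa_*<0 .
\end{eqnarray}
None of these choices involves $\epsilon$, which is taken small last.
We treat three ranges of temperature.

First let $0\le T\le T_0$. Here $\alpha\ge c/2$. By (\ref{kappa}),
\[
k_T^h(E)\ge\frac12\sum_\pm\ln|E\pm h|-\kappa_* .
\]
Let $\nu_>$ be the mass of $\nu$ in $|E|>e_0/\epsilon$, and assume
$\epsilon\le e_0/2h_1$. In band 1 we split $\ln(|E\pm h_1|/h_1)$ into
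its positive and negative parts and use (\ref{logint}) with $\delta=1$
for the latter. This gives
\[
\int k_T^{h_1}d\nu\ge-(|\ln h_1|+\kappa_*+2C)\|\Delta\|^2
+\nu_>\ln\frac{e_0}{2\epsilon h_1} .
\]
In band 2 the kernel is at least $-c/4$ for $|E|\le e_0/\epsilon$.
Elsewhere we use $\ln x\ge\ln\delta-\ln_+(\delta/x)$, and
(\ref{logint}) with $E_0=\pm1/\epsilon$. This gives
\[
\int k_T^1(\epsilon E)\,d\nu\ge-\frac c2\|\Delta\|^2
-\nu_>\Big(\kappa_*+\ln\frac1\delta\Big) .
\]
Adding the terms of (\ref{two}), we obtain
\begin{equation}\label{low}
\frac{\Omega_T}N\ge\frac c4\|\Delta\|^2
+\nu_>\Big[p\ln\frac{e_0}{2\epsilon h_1}-\kappa_*-\ln\frac1\delta\Big] .
\end{equation}
The bracket is positive for small $\epsilon$. The normal state is then
the unique minimum throughout this range.

For the other two ranges we use the expansion
\begin{equation}\label{mats}
k_T(E)-k_T(0)=2\pi T\sum_{n\ge0}\frac{E^2}{\omega_n(\omega_n^2+E^2)} .
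\end{equation}
Define $T_c$ by $c+k_T(0)=\ln(T/T_c)$. For $T\ge T_c$, (\ref{mats})
gives $K_T>0$ everywhere, and the normal state is again the minimum.

It remains to treat $T_0\le T\le T_c$. By (\ref{semi}), a uniform gap
$\sqrt s$ has potential $N\Phi(s)$ per volume, with $\Phi(0)=0$ and
\begin{equation}\label{Phi}
\Phi'(s)=\frac1\pi\int_0^\pi K_T(\sqrt s\cos\vartheta)\,d\vartheta .
\end{equation}
The kernel of band 1 tends to infinity with $|E|$. That of band 2 is
bounded below, and is bounded on bounded sets uniformly in
$\epsilon\le1$. We can therefore choose $E_1$ with $\Phi'(E_1^2)>0$,
and then $E_2>E_1$ with $K_T(E)\ge K_T(E_1)$ for $|E|\ge E_2$. Both
choices are uniform in $\epsilon\le1$ and in $T$ in this range.

By (\ref{mats}), $k_T'>0$ for $E>0$, and $k_T''>0$ for
$|E|<\pi T/\sqrt3$. The latter interval contains $[0,2h_1]$. So
$(k_T^{h_1})'(E)/E$ is positive for $E\ge h_1$ by the first property
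and for $0\le E<h_1$ by the second. By compactness it is at least some
$c_1>0$ on $[0,E_2]$. Since $k_T''$ is bounded, the derivative of
$k_T^1(\epsilon E)$ is at most $c_2\epsilon^2|E|$ in modulus. Take
$\epsilon$ so small that $c_2\epsilon^2<pc_1$ and $\epsilon E_1<1$.
Then $K_T$ is strictly increasing on $[0,E_2]$, and
\[
\tilde K(E)\equiv K_T(\min(|E|,E_1))\le K_T(E) .
\]
If $\alpha\ge0$, this gives $K_T\ge\tilde K\ge\alpha\ge0$, which
completes the proof of (i).

If $\alpha<0$, define $\tilde\Phi$ from $\tilde K$ as in (\ref{Phi}).
It equals $\Phi$ for $s\le E_1^2$. It is convex, because $\tilde K$ is
nondecreasing in $|E|$. On $[0,E_1^2]$ the function $\Phi'$ increases
strictly from $\alpha$ to a positive value. It has a unique zero $s_0$
there, which depends continuously on $T$ and tends to zero with
$\alpha$. Abel inversion of (\ref{Phi}) reads
\[
\tilde K(E)=\alpha+\int_0^{E^2}
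\frac{|E|\,\tilde\Phi''(s)}{\sqrt{E^2-s}}\,ds .
\]
Using $\int_0^{s_0}\Phi''ds=-\alpha$, we find that
$\tilde K(E)+\int_0^{s_0}\Phi''(s)\chi_s(E)\,ds$ vanishes for
$E^2\le s_0$. For $E^2>s_0$ it equals
\[
\int_{s_0}^{E^2}\frac{|E|\,\tilde\Phi''(s)}{\sqrt{E^2-s}}\,ds\ge0 .
\]
We integrate against $\nu$ and apply (\ref{dual}). For every pair field
this gives
\begin{equation}\label{global}
\frac{\Omega_T[\Delta]}{N|V|}\ge-\int_0^{s_0}s\,\Phi''(s)\,ds=\Phi(s_0) .
\end{equation}
The uniform gap $\Delta(T)=\sqrt{s_0}$ attains this bound as
$|V|\to\infty$. Finally $\epsilon\sqrt{s_0}<\epsilon E_1<1=h_2$. This
proves Theorem 3.

The phase boundary is thus exactly $\alpha(T)=0$, which tends to the
uniform one-band line as $p\to0$. By (\ref{canon}) the boundary is the
same at fixed density differences, with the $h_j$ taken at their
normal-state values. Indeed $F=F_N$ if $W(\mu^0,T)=0$. If $\alpha<0$, a
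uniform trial state keeps $W/|V|$ negative near $\mu^0$, so $F<F_N$.

The estimates (\ref{pchoice}) and (\ref{low}) work for any fixed
$h_1>0$. Heating therefore creates a superfluid also in a common
exchange field, $h_1=h_2$, although we have not identified the ordered
state in that case.

In summary, we have tested heating-induced pairing against all pair
fields in clean, weakly coupled mean-field theory. For a single Fermi
speed, heating acts as a random boost of the pairs, and the calabash is
never the equilibrium phase diagram. This concerns the free energy and
does not require the gap itself to be monotone. For two bands with
different speeds and gaps, the calabash can be exact, with a normal
ground state and a globally stable BP phase at intermediate
temperatures. Our construction needs a slow band with a large density
of states, and we have not optimized its parameters. We have not
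treated strong coupling, where the numerical curves of \cite{lz} were
obtained. For an isotropic gap on a general Fermi surface, one
possibility is left open by Theorems 1 and 2, namely a discontinuous
transition on heating into a crystal of several waves.

\begin{references}
\bibitem{review} R. Casalbuoni and G. Nardulli, Rev. Mod. Phys. {\bf 76},
263 (2004).
\bibitem{loff} P. Fulde and R. A. Ferrell, Phys. Rev. {\bf 135}, A550
(1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP {\bf 20},
762 (1965).
\bibitem{sarma} G. Sarma, J. Phys. Chem. Solids {\bf 24}, 1029 (1963);
W. V. Liu and F. Wilczek, Phys. Rev. Lett. {\bf 90}, 047002 (2003);
E. Gubankova, W. V. Liu and F. Wilczek, {\it ibid.} {\bf 91}, 032001
(2003).
\bibitem{lz} J. Liao and P. Zhuang, Phys. Rev. D {\bf 68}, 114016 (2003).
\bibitem{sl} A. Sedrakian and U. Lombardo, Phys. Rev. Lett. {\bf 84}, 602
(2000).
\bibitem{chien} C.-C. Chien, Q. Chen, Y. He and K. Levin, Phys. Rev. Lett.
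{\bf 97}, 090402 (2006).
\bibitem{unstable} S.-T. Wu and S. Yip, Phys. Rev. A {\bf 67}, 053603
(2003); P. F. Bedaque, H. Caldas and G. Rupak, Phys. Rev. Lett.
{\bf 91}, 247002 (2003).
\bibitem{hjz} L. He, M. Jin and P. Zhuang, cond-mat/0606322.
\bibitem{stein} M. Stein, A. Sedrakian, X.-G. Huang and J. W. Clark,
arXiv:1410.1053.
\bibitem{crystal} J. A. Bowers and K. Rajagopal, Phys. Rev. D {\bf 66},
065002 (2002); C. Mora and R. Combescot, Phys. Rev. B {\bf 71}, 214504
(2005).
\bibitem{fhs} A. Freiji, C. Hainzl and R. Seiringer, J. Math. Phys.
{\bf 53}, 012101 (2012).
\bibitem{lr} M. Lemm and B. Roos, arXiv:2610.38961.
\bibitem{twoband} L. He and P. Zhuang, arXiv:0805.4699; V. Barzykin,
arXiv:0807.1466.
\bibitem{enhance} {\it Temperature-Induced Superconductivity Enhancement
under Large Exchange Field}, arXiv:2511.19030.
\bibitem{valence} {\it Tunable BCS-BEC crossover, reentrant, and hidden
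quantum phase transitions in two-band superconductors with tunable
valence and conduction bands}, arXiv:2301.13795.
\bibitem{eilenberger} G. Eilenberger, Z. Phys. {\bf 214}, 195 (1968).
\bibitem{kksl} I. Kosztin, \v{S}. Kos, M. Stone and A. J. Leggett,
cond-mat/9803317; \v{S}. Kos and M. Stone, cond-mat/9809182.
\bibitem{ft} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods
in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{maldague} P. F. Maldague, Surf. Sci. {\bf 73}, 296 (1978).
\bibitem{logistic} D. F. Andrews and C. L. Mallows, J. R. Stat. Soc. B
{\bf 36}, 99 (1974); O. Barndorff-Nielsen, J. Kent and M. S{\o}rensen,
Int. Stat. Rev. {\bf 50}, 145 (1982).
\bibitem{schmincke} V. Glaser, H. Grosse and A. Martin, Commun. Math.
Phys. {\bf 59}, 197 (1978); U.-W. Schmincke, Proc. R. Soc. Edinburgh A
{\bf 80}, 67 (1978).
\end{references}

\end{document}
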